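\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hm}{\hat\mu}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\title{The deconfinement critical surface of heavy quark QCD\\ in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical surface bounding the first order deconfinement region of QCD is determined for all real and imaginary $\mu/T$ within the Landau expansion of the Polyakov loop theory. So far this surface has been represented by fits to tricritical scaling or by a $\cosh(\mu/T)$ law. It is shown that at leading order its shape is an algebraic curve without free parameters. The curve fixes the tricritical amplitude and explains why the scaling region appears so large. The first corrections, from higher operators and from fluctuations, amount to one constant. This constant can be measured without a sign problem, and its effect at real $\mu$ is suppressed by a factor of twenty. The predicted curvature $0.594$ and high density field ratio $1.84$ compare with $0.585$ and $1.82(3)$ from published simulations of the 3d Potts model.
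\end{abstract}

\section{Introduction}

The nature of the thermal QCD transition changes with the quark masses and with the quark chemical potential $\mu=\mu_B/3$. Regions of first order transitions are separated from the crossover region by critical surfaces. At real $\mu$ the sign problem makes these hard to locate, but they extend to imaginary $\mu$, where simulations are possible. On coarse lattices there are two of them, a chiral and a deconfinement critical surface. Recent results indicate that the first order chiral region is a cutoff effect, both at zero and at imaginary $\mu$ \cite{cps,dfkp}. The deconfinement region at large quark masses is the one expected to survive, and it is the subject of this paper.

The deconfinement critical surface ends in a tricritical line in the Roberge-Weiss plane $\mu=i\pi T/3$ \cite{rw}. De Forcrand and Philipsen observed \cite{fp,op} that, with $\hm=\mu/T$, the scaling form
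\be
\frac{m_c}{T}=\frac{m_{\rm tric}}{T}+K\left[\left(\frac{\pi}{3}\right)^2+\hm^2\right]^{2/5}
\label{tric}
\ee
fits the critical mass far into the region of real $\mu$. This is the quantitative basis for the conclusion of \cite{op} that imaginary $\mu$ constrains real $\mu$. It has since been confirmed in a lattice effective theory \cite{fromm} and by continuum methods \cite{flp,rst}, and it remains the standard description \cite{rev}. The tricritical point has recently been located on large lattices \cite{wkk}, and the heavy dense limit has been revisited in \cite{ek}.

However, Eq.~(\ref{tric}) leaves several questions open. Firstly, $K$ is a fit parameter. Furthermore, the scaling argument applies only near the Roberge-Weiss plane, so its success at real $\mu$ is unexplained and comes without an error estimate. Finally, it must fail at large $\hm$, where $m_c/T$ grows linearly. The other common description, $N_f\,e^{-m_c/T}\cosh\hm={\rm const}$ \cite{fromm}, has this growth but no tricritical point. Model independent relations are known for the flavour dependence of the surface \cite{mrs}, whereas its $\mu$-dependence has been computed numerically, model by model.

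Here we calculate this dependence. Let $h$ be the centre symmetry breaking field generated by the quarks, $h\propto N_f\,e^{-m/T}$ in the static limit, and let $h_0$ be its critical value at $\mu=0$. At leading order of the Landau expansion, the transition is of first order if and only if $h<h_c(\mu)$, where
\be
\frac{h_c(\mu)}{h_0}=\frac{\sqrt{P(\sigma)}}{16},\qquad
\cosh\frac{\mu_B}{T}=\frac{R(\sigma)}{P(\sigma)^{3/2}},
\label{main}
\ee
\be
\begin{aligned}
P&=256+5280\,\sigma+1065\,\sigma^2-40\,\sigma^3,\\
R&=4096-193280\,\sigma-337040\,\sigma^2-2485\,\sigma^3-2740\,\sigma^4+8\,\sigma^5.
\end{aligned}
\label{poly}
\ee
The parameter runs from $\sigma=1$ in the Roberge-Weiss plane through $\sigma=0$ at $\mu=0$ to the zero $\sigma_\infty=-0.04897$ of $P$ for $\hm\to\infty$. We shall also see that the first corrections multiply $h_c/h_0$ by $e^{b\sigma}$, with a single constant $b$.

The Landau theory of the three-state Potts model in real fields goes back to Straley and Fisher \cite{sf}. Its critical and tricritical points, our $\sigma=0$ and $\sigma=1$, were studied together with their fluctuation corrections in \cite{ba,bt}, and no novelty is claimed for the ratio of these two fields. For the mean field Potts model in general real fields, which correspond to imaginary $\mu$, see \cite{lm,km}. What is added here is the closed form (\ref{main}) including the complex action at real $\mu$, the proof that it is the global boundary of the first order region, and the corrections along the entire curve.

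\section{The Polyakov loop effective theory}

The transition of $SU(3)$ gauge theory is weakly first order. At long distances it is described by a complex field $L$, the coarse grained Polyakov loop \cite{sy,pis}. Heavy quarks add a linear term,
\be
S=\int d^3{\bf x}\left[\frac12|\nabla L|^2+\frac r2|L|^2-\frac w3\re L^3+\frac u4|L|^4
-\frac h2\left(e^{\hm}L+e^{-\hm}\bar L\right)\right],
\label{action}
\ee
with $u,w,h>0$. The transition is crossed by varying $r$ at fixed $h$ and $\hm$. We set $L=wz/u$, $r=w^2t/u$, $h=w^3H/u^2$ and measure lengths in units of $\sqrt u/w$. Then $S=g^{-1}\int(\frac12|\nabla z|^2+V)$ with $g=u^{3/2}/w$ and
\be
V=\frac t2\rho^2+\frac14\rho^4-\frac13\rho^3\cos3\varphi-H\rho\cos(\varphi-\theta),
\qquad z=\rho e^{i\varphi},\quad\theta=i\hm .
\label{pot}
\ee
The couplings $u$ and $w$ have disappeared from $V$, which is why the shape of the surface has no parameters. The partition function is even in $\theta$ and has period $2\pi/3$, so it suffices to consider $0\le\theta\le\pi/3$ and $\hm>0$.

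By leading order we mean the mean field free energy of Eq.~(\ref{pot}),
\be
f=-\lim_{\Omega\to\infty}\frac1\Omega\ln\int d^2z\;e^{-\Omega V},
\label{free}
\ee
for which the results of Secs.~3--5 are exact. Higher operators and loops are treated in Sec.~6. Throughout, $he^{\pm\hm}$ are small. Thus $\hm\to\infty$ is the limit without antiquarks \cite{acw}, and lattice saturation plays no role.

\section{The order of the transition at fixed chemical potential}

At real $\mu$ the potential is complex, and $f$ is given by a saddle point \cite{dpz}. Moreover, local criticality conditions do not by themselves exclude a first order transition to a distant state. Both difficulties are removed by doing the angular integral first. We show that it grows as $\exp[\Omega\rho^3\gamma(x)]$, with $x=H/\rho^2$ and $\gamma$ analytic for $x>0$.

For imaginary $\mu$ with $0<\theta<\pi/3$, Laplace's method gives
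\be
\gamma(x)=\max_\varphi\left[\tfrac13\cos3\varphi+x\cos(\varphi-\theta)\right].
\ee
By the reflection symmetries of $\cos3\varphi$ the maximum lies in $[0,\pi/3]$, and the sign of the derivative then places it in $(0,\theta)$. There it satisfies $x=\sin3\varphi/\sin(\theta-\varphi)$. With $\psi=\pi/3-\varphi$,
\be
\frac{d\ln x}{d\varphi}=3\cot3\varphi+\cot(\theta-\varphi)>\cot\psi-3\cot3\psi>0,
\ee
because $\psi\cot\psi$ decreases on $(0,\pi)$. Hence the maximum is unique, non-degenerate and analytic in $x$.

For real $\mu$, the angular part of $-V$ is a Laurent polynomial in $e^{i\varphi}$ with positive coefficients, so the angular integral is positive. We shift the contour, $\varphi\to\varphi+i\chi$, where $\chi$ attains the minimum in
\be
\gamma(x)=\min_\chi\left[\tfrac13\cosh3\chi+x\cosh(\chi-\hm)\right].
\ee
The bracket is strictly convex, so $\chi$ is unique and analytic in $x$. On the new contour the real part of the exponent is $\Omega\rho^3[\frac13\cosh3\chi\cos3\varphi+x\cosh(\chi-\hm)\cos\varphi]$. Its only global maximum is at $\varphi=0$, which is a non-degenerate saddle point. This gives the stated growth, locally uniformly in $\rho$, as well as the upper bound $2\pi\exp[\Omega\rho^3\gamma]$ for all $\rho$. For later use, $\sinh3\chi=x\sinh(\hm-\chi)$ implies
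\be
\left|\rho\frac{d\chi}{d\rho}\right|=\frac{2}{3\coth3\chi+\coth(\hm-\chi)}<\frac12 .
\label{slope}
\ee

In both cases the remaining integral has a positive integrand. With $y=\rho^2$ we obtain
\be
f=\min_{y\ge0}\left[\frac t2\,y+W(y)\right],\qquad W=\frac{y^2}{4}-y^{3/2}\gamma(H/y).
\ee
This is a Legendre transform, and the minimum is at $y>0$ since $W'\to-\infty$ for $y\to0$. If $W$ is not convex, $f$ has a kink in $t$ and the transition is of first order. If $W''>0$ everywhere, $f$ is analytic in $t$. Now
\be
W''(y)=\frac12-\frac{k(x)}{\sqrt H},\qquad
k(x)=\sqrt x\left(\tfrac34\gamma-x\gamma'+x^2\gamma''\right).
\ee
By the implicit function theorem, $\gamma$ is analytic at $x=0$ with value $1/3$, and $\gamma/x$ is analytic at $1/x=0$ with value $1$. Thus $k\simeq\sqrt x/4$ for small $x$ and $k\simeq-x^{3/2}/4$ for large $x$, so $k$ attains a positive maximum. There is then exactly one critical field,
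\be
H_c=4\,\big(\max_x k\big)^2 .
\ee
The transition is of first order for $H<H_c$ and a crossover for $H>H_c$. At $H=H_c$ the zeros of $W''\ge0$ are isolated, and the transition is continuous.

Two cases are elementary. For $\mu=0$ one has $\gamma=1/3+x$ and $k=\sqrt x(1-x)/4$, so $H_c=1/27$. For $\theta=\pi/3$ one has $\gamma=(1+x)^{3/2}/3$ if $x\le3$ and $\gamma=x-1/3$ otherwise. Then $W'$ is continuous, $W''>0$ for $y<H/3$, and $W''=\frac12-\frac14(y+H)^{-1/2}$ for $y>H/3$. This gives $H_{\rm tric}=3/16$.

\section{The deconfinement critical surface}

Let us now evaluate $H_c$ for all other $\mu$. At $H=H_c$ the maximum of $k$ provides a point with $W''=W'''=0$, and we choose $t=-2W'$ there. We regard $z,\bar z$ as independent variables. Along the curve of angular saddle points $\partial_\varphi V$ vanishes identically, and at our point the first three derivatives of $V$ along the curve vanish too. Its tangent $v$ therefore satisfies
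\be
V'=0,\qquad V''(v,\cdot)=0,\qquad V'''(v,v,v)=0 .
\label{cusp}
\ee

The key step is to use the direction of $v$ as the parameter, instead of $\mu$. We write $v=(\delta z,\delta\bar z)\propto(e^{-i\alpha},e^{i\alpha})$. For imaginary $\mu$, $\alpha$ is real. For real $\mu$ the curve is $(z,\bar z)=(\rho e^{-\chi},\rho e^{\chi})$. Both components of $v$ are then positive by Eq.~(\ref{slope}), so $\alpha=i\beta$ with $\beta$ real. We define
\be
z=e^{-i\alpha}(p+iq),\quad \bar z=e^{i\alpha}(p-iq),\quad
c=\cos3\alpha,\quad s=\sin3\alpha,\quad\sigma=s^2,
\ee
so that $v$ points along $p$. With $X=H\cos(\theta+\alpha)$ and $Y=H\sin(\theta+\alpha)$,
\be
\begin{gathered}
V=\frac t2I_2+\frac14I_2^2-\frac13I_3-Xp-Yq,\\
I_2=p^2+q^2,\qquad I_3=c\,(p^3-3pq^2)+s\,(3p^2q-q^3).
\end{gathered}
\ee
The conditions (\ref{cusp}) become
\be
\begin{aligned}
V_{ppp}&=6p-2c=0,\\
V_{pq}&=2pq+2cq-2sp=0,\\
V_{pp}&=t+3p^2+q^2-2cp-2sq=0,\\
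V_p&=(t+I_2)p-c(p^2-q^2)-2spq-X=0,\\
V_q&=(t+I_2)q-s(p^2-q^2)+2cpq-Y=0.
\end{aligned}
\ee
Each line is linear in one new unknown. The case $c=0$ requires real $\alpha$ and gives $X=0$. Then $\theta$ is a multiple of $\pi/3$, which was treated above. For $c\neq0$ the only solution is
\be
p=\frac c3,\quad q=\frac s4,\quad t=\frac13+\frac{5\sigma}{48},\quad
X=\frac{cA}{432},\quad Y=\frac{sB}{432},
\label{sol}
\ee
with $A=16+11\sigma$ and $B=72+9\sigma$. Equivalently,
\be
432\,H_c\,e^{\pm i\theta}=e^{\mp i\alpha}\,(cA\pm isB).
\label{param}
\ee
Taking the product of these two equations and the sum of their cubes, we find
\be
\begin{aligned}
(432H_c)^2&=(1-\sigma)A^2+\sigma B^2=P,\\
(432H_c)^3\cos3\theta&=(1-\sigma)^2A^3+3\sigma(1-\sigma)AB(A-B)-\sigma^2B^3=R .
\end{aligned}
\ee
Since $\cos3\theta=\cosh(\mu_B/T)$, these are Eqs.~(\ref{main}, \ref{poly}).

It remains to show that each $\mu$ has only one such solution. Differentiating Eq.~(\ref{param}) gives
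\be
432\,\frac{d(H_ce^{\pm i\theta})}{d\alpha}=10\,c\,e^{\mp i\alpha}\left[9sc\pm i(20+7\sigma)\right],
\label{dh}
\ee
\be
\frac{d\theta}{d\alpha}=\frac{40\,(1-\sigma)^2(80+\sigma)}{P(\sigma)} .
\label{dtheta}
\ee
For imaginary $\mu$, centre rotations and $v\to-v$ allow us to take $|\alpha|<\pi/6$, with $\theta$ defined modulo $2\pi/3$. By Eqs.~(\ref{param}, \ref{dtheta}) this interval is mapped one-to-one onto $|\theta|<\pi/3$.

For real $\mu$ we need $P>0$ and $X=H\cosh(\hm+\beta)>0$. The latter means $-16/11<\sigma\le0$. Since $P(-16/11)<0<P(0)$, the cubic $P$ has one zero below this range, one above it and one, $\sigma_\infty$, inside. Hence $\sigma_\infty<\sigma\le0$. On the corresponding interval of $\beta$, $\hm$ increases by Eq.~(\ref{dtheta}). It diverges at the ends, where exactly one of the two expressions (\ref{param}) vanishes. The solution is therefore unique, and it must be the $H_c$ of Sec.~3. This completes the proof of Eq.~(\ref{main}).

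\section{Tricritical scaling and the high density limit}

On the whole curve $P'=30(176+71\sigma-4\sigma^2)>0$, while $\sigma$ decreases with $\mu^2$. The first order region thus shrinks strictly monotonically from the Roberge-Weiss plane to $\hm=\infty$. For static quarks, the shift of the critical mass is
\be
\Delta\equiv\frac{m_c}{T}(\mu)-\frac{m_c}{T}(0)=-\frac12\ln\frac{P}{256}
=\frac{297}{500}\,\hm^2-0.158\,\hm^4+\ldots,
\label{taylor}
\ee
where $\sigma=-(36/625)\hm^2+\ldots$ follows from Eq.~(\ref{dtheta}). In the Roberge-Weiss plane $\Delta=-\ln(81/16)=-1.622$.

Near this plane $c\to0$. There Eq.~(\ref{dtheta}) gives $\pi/3-\theta\simeq8c^5/243$, while $(m_c-m_{\rm tric})/T\simeq5c^2/9$. We recover Eq.~(\ref{tric}), now with its amplitude,
\be
K=5\left(\frac{3}{16\pi}\right)^{2/5}=1.619 .
\ee
Away from the tricritical point, let $K_{\rm eff}(\mu)$ be the value of $K$ for which Eq.~(\ref{tric}) reproduces Eq.~(\ref{main}). It is listed in Table~\ref{tab}. It has a very flat minimum and stays within $4\%$ of $K$ up to $\hm\approx4$, before it eventually grows as $\hm^{1/5}$. The large apparent scaling region is therefore a numerical property of the curve (\ref{main}), and does not follow from tricriticality alone. Fits over a wide range should return $K\approx1.56$--$1.58$.

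\begin{table}[t]
\centering
\begin{tabular}{rrrrr}
\hline
$\sigma$ & $\hm^2$ & $\Delta$ & $\ln\cosh\hm$ & $K_{\rm eff}$\\
\hline
$1$ & $-1.097$ & $-1.622$ & $-0.693$ & $1.619$\\
$0.25$ & $-0.968$ & $-0.929$ & $-0.591$ & $1.574$\\
$0.05$ & $-0.507$ & $-0.357$ & $-0.279$ & $1.563$\\
$0$ & $0$ & $0$ & $0$ & $1.563$\\
$-0.03$ & $0.982$ & $0.477$ & $0.427$ & $1.566$\\
$-0.046$ & $4.01$ & $1.406$ & $1.328$ & $1.577$\\
$-0.0489$ & $15.2$ & $3.284$ & $3.201$ & $1.608$\\
\hline
\end{tabular}
\caption{\label{tab} Shift of the critical mass from Eq.~(\ref{main}), compared with the $\cosh$ law and expressed as an effective tricritical amplitude.}
\end{table}

The result carries over to arbitrary heavy flavours with individual chemical potentials, all real or all imaginary. These enter Eq.~(\ref{action}) only through $h_\pm=\sum_fh_fe^{\pm\mu_f/T}$, and the critical surface is
\be
h_+h_-=\frac{h_0^2}{256}\,P(\sigma),\qquad h_+^3+h_-^3=\frac{h_0^3}{2048}\,R(\sigma).
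\ee
For an isospin chemical potential $h_+=h_-$, and the $\cosh$ law holds. For a baryon chemical potential it does not. Indeed, Eq.~(\ref{dh}) with $\alpha=i\beta$, $\beta>0$, gives
\be
432\,\frac{d(H_c\cosh\hm)}{d\beta}=-10\,c\left[9c\sinh3\beta\cosh\beta+(20+7\sigma)\sinh\beta\right]<0 .
\ee
The first order region is thus strictly smaller than in the phase quenched theory. At high density,
\be
\lim_{\hm\to\infty}\frac{h_c\,e^{\hm}}{h_0}=\left(\frac{R(\sigma_\infty)}{2048}\right)^{1/3}=1.840,
\label{dense}
\ee
whereas the $\cosh$ law gives $2$ and Eq.~(\ref{tric}) gives infinity.

\section{Corrections to the critical surface}

Mean field values for critical couplings are usually poor, so we need to know how the shape responds to corrections. Consider a small change $\delta V$, and let $\eta=\delta\ln H_c$ be the first order response at fixed $\mu$. At the point (\ref{sol}),
\be
V_{qq}\equiv\lambda=\frac{80+\sigma}{72},\quad V_{ppq}=-\frac{3s}2,\quad
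V_{pqq}=\frac{8c}3,\quad V_{qqq}=\frac{7s}2,\quad V_{ppqq}=2 .
\label{vert}
\ee
We eliminate the massive field $q$ by $V_q=0$. The first two derivatives along this valley are $D_1=\partial_p$ and $D_2=\partial_p^2+(3s/2\lambda)\,\partial_q$. The reduced potential starts at fourth order, with fourth derivative $6-3V_{ppq}^2/\lambda=20c^2/(3\lambda)>0$.

To first order, a perturbation just adds its values along the valley. Its cubic term is removed by a shift of $p$, which affects the lower terms only at second order. The system thus stays critical if $D_1$ and $D_2$ annihilate $\delta V+\frac12\delta t\,I_2-\eta(Xp+Yq)$,
\be
D_1\delta V+p\,\delta t-\eta X=0,\qquad
D_2\delta V+\Big(1+\frac{3\sigma}{8\lambda}\Big)\delta t-\eta\,\frac{3sY}{2\lambda}=0 .
\ee
After eliminating $\delta t$, the coefficient of $\eta$ is $A/144-3\sigma/16=c^2/9$, so that
\be
\eta[\delta V]=\frac{9}{c^2}\left[\Big(1+\frac{3\sigma}{8\lambda}\Big)\frac{D_1\delta V}{p}-D_2\delta V\right].
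\label{resp}
\ee
For perturbations that respect the Roberge-Weiss symmetry, both constants in the asymptotic form (\ref{tric}) vary smoothly. The limit $\sigma\to1$ of $\eta$ is then the shift of the tricritical point.

We begin with higher operators. In the expansion in $w$ one has $L\sim w$, $r\sim w^2$ and $h\sim w^3$, so the potential in Eq.~(\ref{action}) is of order $w^4$. At order $w^5$, centre symmetry and charge conjugation allow exactly three new terms,
\be
\delta V=a_1\,I_2I_3+a_2\,tI_3+a_3\,Q,\qquad Q=\frac H2\left(e^{i\theta}z^2+e^{-i\theta}\bar z^2\right).
\ee
A term $I_2$ only shifts $t$, so $\eta[I_2]=0$. A term $I_3$ changes $w$, and $h_c\propto w^3$ gives $\eta[I_3]=-9$. At the critical point $9I_2=1-7\sigma/16$, $D_1I_2=2p$ and $D_1I_3=(1-\sigma/16)\,p$. By Eq.~(\ref{resp}), products obey $\eta[FG]=F\eta[G]+G\eta[F]-2D_1F\,D_1G/p^2$. Hence
\be
\eta[I_2^2]=-8,\qquad \eta[I_2I_3]=-5+\frac{11}{16}\sigma,\qquad \eta[tI_3]=-3-\frac{15}{16}\sigma .
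\ee
The change of variables $z\to z+\epsilon\bar z^2$ adds $\epsilon\,(tI_3+I_2I_3-I_2^2-Q)$ to $V$ and cannot move the critical surface. Therefore $\eta[Q]=-\sigma/4$. All three responses are linear in $\sigma$. Their constant parts renormalise $h_0$, and the shape depends only on the combination $(11a_1-15a_2-4a_3)/16$.

Next we turn to fluctuations, at one loop in $d$ dimensions. The rotation to $p,q$ preserves the kinetic term also for imaginary $\alpha$, and the squared masses are $0$ and $\lambda>0$. Let
\be
J(\lambda)=g\int\frac{d^d\ell}{(2\pi)^d}\frac1{\ell^2+\lambda}
\ee
in dimensional regularisation, so that $J(0)=0$. The bubble with two massive lines is $-J'$, and the mixed bubble is $-J/\lambda$. The infrared divergent bubble with two massless lines does not contribute to Eq.~(\ref{resp}), because $V_{ppp}=0$. With the vertices (\ref{vert}), the tadpoles and the self-energy at zero momentum are
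\be
\delta V_p=\frac{4c}{3}J,\qquad \delta V_q=\frac{7s}{4}J,\qquad
\delta V_{pp}=J+\frac{32}{9}c^2J'+\frac{9\sigma}{4}\frac J\lambda .
\ee
Inserting these in Eq.~(\ref{resp}) and using $3\lambda-27\sigma/8=10c^2/3$, we find
\be
\eta_{\rm loop}=30\,\frac{J(\lambda)}{\lambda}-32\,J'(\lambda).
\label{loop}
\ee
The chemical potential now enters only through $\lambda$, which varies by a mere $1.3\%$ over the whole surface. In three dimensions $J=-g\sqrt\lambda/4\pi$, so
\be
\eta_{\rm loop}(\sigma)=-\frac{7g}{2\pi\sqrt\lambda}=\eta_{\rm loop}(0)\left(1+\frac{\sigma}{80}\right)^{-1/2}.
\ee
Of the one-loop correction to $h_0$, only $0.6\%$ survives in the ratio $h_c/h_0$ in the Roberge-Weiss plane, and about $0.03\%$ or less at real $\mu$. The part that is not linear in $\sigma$ is below $6\times10^{-5}\,|\eta_{\rm loop}(0)|$.

For very small $w$, where $g$ is large, one may instead expand about the $O(2)$ fixed point in $d=4-\varepsilon$, as in \cite{ba}. There $g/16\pi^2=\varepsilon/20$ and $J=(g/16\pi^2)\,\lambda(\ln\lambda+{\rm const})$. To first order in $\varepsilon$, Eq.~(\ref{loop}) multiplies $h_c/h_0$ by $(1+\sigma/80)^{-\varepsilon/10}$, a change of about $0.1\%$ at most for $\varepsilon=1$.

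To first order in both types of correction, and up to the tiny remainder just quoted, we therefore have
\be
\frac{h_c(\mu)}{h_0}=\frac{\sqrt{P(\sigma)}}{16}\,e^{b\sigma},\qquad
b=\ln\frac{16\,h_{\rm tric}}{81\,h_0},
\label{nlo}
\ee
with $\sigma(\mu)$ still given by Eq.~(\ref{main}). Both $h_0$ and $h_{\rm tric}$ can be simulated without a sign problem. All real chemical potentials lie in the short interval $|\sigma|<0.049$. A deviation from leading order measured in the Roberge-Weiss plane is thus reduced there by a factor of at least twenty.

\section{Comparison with lattice results}

The sharpest test is provided by published simulations of the 3d three-state Potts model. In a common normalisation its critical fields are $3h_0=0.000775(10)$ \cite{ks}, $3h_{\rm tric}=0.00415(3)$ \cite{bd}, and $h_ce^{\hm}=0.000470(2)$ for $\hm\to\infty$ \cite{acw}. The first two give $h_{\rm tric}/h_0=5.35(8)$, against $81/16=5.06$. The correction is thus resolved but small, $b=0.056(15)$.

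Eq.~(\ref{nlo}) then moves the high density ratio (\ref{dense}) to $1.835$. The measured value is $1.819(25)$, and the independent simulations of \cite{kim} give $1.82(4)$. The value $2$ of the $\cosh$ law is seven standard deviations from the former. At intermediate $\mu$, the critical line was described in \cite{kim} by a polynomial beginning with $\Delta=0.585\,\hm^2-0.174\,\hm^4$. These are coefficients of a fit over a finite range. Even so, they are close to the values $0.594$ and $-0.158$ in Eq.~(\ref{taylor}), which use no input at all.

For $SU(3)$ the tests are less precise. The lattice effective theory of \cite{fromm} has $m_c(0)/T=7.22(5)$ and $m_{\rm tric}/T=5.56$ for $N_f=1$. The difference $1.66$ agrees with $1.622$. The real $\mu$ data of that work were summarised by the $\cosh$ law, with an uncertainty of $5\%$ on $h_0$. Eq.~(\ref{dense}) predicts that $h_c\cosh\hm$ drops by $8\%$, which remains to be checked there.

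For two flavours of Wilson quarks on $N_t=4$, the leading order of the hopping expansion gives $h\propto\kappa^4$, and hence $\kappa_{\rm tric}=\frac32\kappa_c(0)$. From $\kappa_c(0)\approx0.060$ \cite{kiy} one obtains $0.090$, to be compared with the recent estimate $0.094$ \cite{wkk}. This comparison is rough, since it neglects corrections of relative order $\kappa^2$ to $h$.

Finally, one may convert the $N_f=3$ masses of the one-loop continuum models collected in \cite{mrs}, using $h\propto(m/T)^2K_2(m/T)$. The Curci-Ferrari model and two Gribov-Zwanziger models give $h_{\rm tric}/h_0\approx4.9$, $5.1$ and $5.2$, although their $m_c(0)/T$ range from $8.1$ to $10.7$. The matrix model entries listed there give about $11$, and are not described by the leading order.

\section{Conclusions}

In summary, the fitted scaling form (\ref{tric}) can be replaced by the algebraic curve (\ref{main}). It holds from the Roberge-Weiss plane to $\mu/T=\infty$ and needs only the critical point at zero density as input. It determines the tricritical amplitude, the curvature and the high density limit, and it shows that the transition weakens monotonically with $\mu^2$. A second simulation, in the Roberge-Weiss plane, fixes the first correction for all real $\mu$.

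These results are exact for the Landau theory and hold to first order in its corrections. They are not a theorem about QCD, where the expansion parameters cannot be tuned and their size has to be judged from data. Higher orders, including the logarithms at a three-dimensional tricritical point, have not been computed. Nothing follows for a critical point at physical quark masses. In particular, the wide scaling region has turned out to be a property of the $Z(3)$ potential, and it should not be assumed for the chiral critical surface. It would be interesting to test Eq.~(\ref{dense}) in four-dimensional heavy quark QCD.

\begin{thebibliography}{99}
\bibitem{cps} F.~Cuteri, O.~Philipsen and A.~Sciarra, JHEP 11 (2021) 141.
\bibitem{dfkp} A.~D'Ambrosio, M.~Fromm, R.~Kaiser and O.~Philipsen, arXiv:2512.15418.
\bibitem{rw} A.~Roberge and N.~Weiss, Nucl.\ Phys.\ B 275 (1986) 734.
\bibitem{fp} Ph.~de Forcrand and O.~Philipsen, Phys.\ Rev.\ Lett.\ 105 (2010) 152001.
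\bibitem{op} O.~Philipsen, \emph{Status of the QCD phase diagram from lattice calculations}, arXiv:1111.5370.
\bibitem{fromm} M.~Fromm, J.~Langelage, S.~Lottini and O.~Philipsen, JHEP 01 (2012) 042.
\bibitem{flp} C.~S.~Fischer, J.~Luecker and J.~M.~Pawlowski, Phys.\ Rev.\ D 91 (2015) 014024.
\bibitem{rst} U.~Reinosa, J.~Serreau and M.~Tissier, Phys.\ Rev.\ D 92 (2015) 025021.
\bibitem{rev} \emph{The thermal QCD transition as a function of quark masses}, arXiv:2612.49173.
\bibitem{wkk} T.~Wada, M.~Kitazawa and K.~Kanaya, arXiv:2612.44779.
\bibitem{ek} S.~Ejiri and M.~Koiida, arXiv:2601.06446.
\bibitem{mrs} J.~Maelger, U.~Reinosa and J.~Serreau, arXiv:1805.10015.
\bibitem{sf} J.~P.~Straley and M.~E.~Fisher, J.\ Phys.\ A 6 (1973) 1310.
\bibitem{ba} D.~Blankschtein and A.~Aharony, J.\ Phys.\ C 13 (1980) 4635.
\bibitem{bt} M.~C.~Barbosa and W.~K.~Theumann, \emph{Nonuniversality of ratios of critical and tricritical parameters in the three-state Potts model with symmetry-breaking perturbations}, Phys.\ Rev.\ B 38, no.~13 (1988).
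\bibitem{lm} P.~Lorenzoni and A.~Moro, arXiv:1903.03384.
\bibitem{km} C.~K\"ulske and D.~Mei\ss ner, J.\ Stat.\ Phys.\ 181 (2020) 968.
\bibitem{sy} B.~Svetitsky and L.~G.~Yaffe, Nucl.\ Phys.\ B 210 (1982) 423.
\bibitem{pis} R.~D.~Pisarski, Phys.\ Rev.\ D 62 (2000) 111501.
\bibitem{acw} M.~Alford, S.~Chandrasekharan, J.~Cox and U.-J.~Wiese, Nucl.\ Phys.\ B 602 (2001) 61.
\bibitem{dpz} A.~Dumitru, R.~D.~Pisarski and D.~Zschiesche, Phys.\ Rev.\ D 72 (2005) 065008.
\bibitem{ks} F.~Karsch and S.~Stickan, Phys.\ Lett.\ B 488 (2000) 319.
\bibitem{bd} C.~Bonati and M.~D'Elia, arXiv:1010.3639.
\bibitem{kim} S.~Kim, Ph.~de Forcrand, S.~Kratochvila and T.~Takaishi, hep-lat/0510069.
\bibitem{kiy} A.~Kiyohara, M.~Kitazawa, S.~Ejiri and K.~Kanaya, Phys.\ Rev.\ D 104 (2021) 114509.
\end{thebibliography}

\end{document}
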